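\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\w}{\omega}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{\!\restriction\!}
\newcommand{\zfc}{\ensuremath{\mathsf{ZFC}}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\Graph}{\operatorname{Graph}}
\newcommand{\Bad}{\operatorname{Bad}}
\newcommand{\hdim}{\dim_{\mathrm H}}

\begin{document}

\title{Baire hyperplanes and the Wilansky--Klee conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

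\begin{abstract}
We show it is consistent with $\mathsf{ZFC}$ that in every Banach space, every subspace of codimension $<\!\mathfrak c$ is a Baire space. In particular, the Wilansky--Klee conjecture of 1966, that a dense hyperplane in a Banach space is never meager, is consistent. Arias de Reyna refuted the conjecture in 1980 using Martin's Axiom, so it is independent of $\mathsf{ZFC}$.

We also construct, in $\mathsf{ZFC}$ alone, a Baire inner product space with a dense meager hyperplane. Thus the extension of the conjecture to Baire normed spaces is false outright.
\end{abstract}

\maketitle

\section{Introduction}

A subspace of countable codimension in a barrelled space is again barrelled. This is a classical theorem of Saxon and Levin \cite{SL} and Valdivia \cite{Valdivia}, and it implies that the Uniform Boundedness Principle holds in every hyperplane of a Banach space, closed or not. (Throughout, subspaces need not be closed, codimension is algebraic, and a hyperplane is a subspace of codimension $1$.)

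Does the Baire Category Theorem hold there too? This question goes back to Klee and Wilansky \cite{KW}, and the positive answer became known as the \emph{Wilansky--Klee conjecture} (see \cite{Saxon1}):
$$\text{Every dense hyperplane in a Banach space is non-meager.}$$
Equivalently, a nonzero linear functional on a Banach space is continuous if and only if its kernel is meager.

Todd and Saxon \cite{TS} proved that a dense hyperplane in a Banach space is not covered by countably many nowhere dense \emph{absolutely convex} sets. But Arias de Reyna \cite{AdR} showed that under Martin's Axiom, and in particular under the Continuum Hypothesis, every infinite-dimensional separable Banach space has a dense meager hyperplane. His theorem was later extended to wider classes of Baire spaces, still using hypotheses beyond \zfc{} (see \cite[Chapter 1]{PCB} and \cite{Saxon2}). This leaves two problems. Can the conjecture be refuted in \zfc? Failing that, does \zfc{} at least provide some Baire locally convex space with a non-Baire hyperplane? We know of no earlier solution to either one.

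Our two main theorems settle these problems. The first, proved as Theorem~\ref{thm:cohen} and Corollary~\ref{cor:independent}, is:

\begin{maintheorem}
It is consistent with \zfc{} that every subspace of codimension $<\!\cc$ in a Banach space is Baire.
\end{maintheorem}

The conclusion holds in the Cohen model, with $\cc=\aleph_2$ or with $\cc$ as large as we like, and it applies to all completely metrizable topological vector spaces. The bound on the codimension is sharp. In an infinite-dimensional separable Banach space, a dense subspace of countable dimension has codimension $\cc$ and is not Baire. Together with \cite{AdR}, the theorem gives:
\begin{itemize}
\item The Wilansky--Klee conjecture is independent of \zfc.
\end{itemize}
The heart of the proof is a \zfc{} lemma, which also shows how irregular a counterexample has to be (Theorem~\ref{thm:special}):
\begin{itemize}
\item If a discontinuous linear functional on a separable Banach space has a continuous restriction to some non-meager set, then its kernel is non-meager.
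\end{itemize}

The strategy has a parallel in the work of Brian and Stuart \cite{BS} on barrelled spaces of small dimension. They parametrize a family of vectors by a completely metrizable space, and show that any given obstruction to barrelledness is defeated by a co-meager set of parameters. Every non-meager set of parameters then spans a barrelled space. We do something similar for the Baire property. The obstructions are now arbitrary nowhere dense sets, with no convexity to exploit. We defeat them with generic linear combinations, using a theorem of Orponen \cite{Orponen} on radial projections of planar sets.

The second main theorem, Theorem~\ref{thm:zfc} below, shows that completeness cannot be weakened to the Baire property in any model.

\begin{maintheorem}
There is a Baire inner product space with a dense hyperplane that is meager in itself.
\end{maintheorem}

Here, as in \cite{BS}, both category and measure appear. The space is spanned by a non-meager set of vectors, found with the help of a generalized Baire space. The hyperplane is defined by choosing real numbers outside certain null sets, an idea that also underlies \cite{AdR}. Ordinarily there are too many null sets to avoid without an extra axiom. We arrange that only countably many matter at each choice. For this we use the stationary set technique of Fleissner and Kunen \cite{FK}, brought to normed spaces in \cite{AdR2}, in a form resembling Shelah's Black Box (see \cite[Chapter XIII]{EM}).

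Scalars are real. The first main theorem holds for complex spaces as well, by regarding them as real spaces. An \emph{$F$-space} is a completely metrizable topological vector space. Recall that a topological vector space is Baire if and only if it is non-meager in itself, and that a dense subspace is non-meager in itself if and only if it is non-meager in the whole space. Our references for category, Hausdorff dimension, and set theory are \cite{Kechris}, \cite{Mattila}, and \cite{Jech}. Forcing appears only in Section~\ref{sec:cohen}.

\section{A special case of the conjecture}\label{sec:special}

In this section we prove, in \zfc, the case of the conjecture in the second bullet point above. All the analysis needed for the first main theorem is done along the way.

Fix a separable $F$-space $X$, and let $\pr:X\times\R\to X$ be the projection. It is easier to work with graphs than with kernels, and the following observation lets us do so.

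\begin{observation}\label{obs:graph}
Let $f$ be a linear functional on a subspace of $X$, and suppose $f(v)=1$. Then $T(x,r)=x-rv$ is a continuous open map $X\times\R\to X$, and it maps $\Graph(f)$ onto $\ker f$.
\end{observation}

A continuous map is \emph{category-preserving} if the image of every nonempty open set is somewhere dense. Equivalently, preimages of nowhere dense sets are nowhere dense. Such maps send non-meager sets to non-meager sets. Every continuous open map is category-preserving.

We use the following results, where $\hdim$ denotes Hausdorff dimension.
\begin{itemize}
\item[$\circ$] (Orponen \cite{Orponen}.) Let $K,L\sub\R^2$ be Borel sets of positive Hausdorff dimension, with $K$ not contained in a line. Then for some $p\in K$, the set of directions $\{(q-p)/|q-p| : q\in L\setminus\{p\}\}$ has Hausdorff dimension at least $\frac12\hdim L$.
\item[$\circ$] (The product inequality \cite[Chapter 8]{Mattila}.) If $A,B$ are nonempty compact subsets of Euclidean spaces, then $\hdim(A\times B)\geq\hdim A+\hdim B$.
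\item[$\circ$] (The Marstrand--Mattila projection theorem \cite[Chapter 9]{Mattila}.) If $A\sub\R^d$ is compact and $\hdim A>1$, then $\{t\cdot a:a\in A\}$ has positive Lebesgue measure for almost every $t\in\R^d$.
\item[$\circ$] (Steinhaus's theorem.) If $A,B\sub\R$ are compact sets of positive measure, then $A+B$ has nonempty interior.
\end{itemize}

Call $C\sub X\times\R$ a \emph{sheet} if $C$ is closed, its second coordinates are bounded, and $\pr(C)$ has nonempty interior. The first two conditions imply that $\pr(C)$ is closed. For $I\sub\R$, write $IC=\{ac:a\in I,\ c\in C\}$.

\begin{lemma}\label{lem:two}
Let $C,D$ be sheets and let $I,J$ be nonempty open intervals. At least one of the following holds.
\begin{enumerate}
\item $IC+JD$ contains a set $\{z\}\times A$, with $A$ compact and $\hdim A\geq\frac12$.
\item There is a nonempty open $O\sub X$ such that $C\cap(O\times\R)$ is the graph over $O$ of a continuous affine function $X\to\R$.
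\end{enumerate}
\end{lemma}

\begin{proof}
Choose $a\in I$ and $b\in J$ so that $a$, $b$ and $m=a+b$ are nonzero. Let $t_0=b/m$, and note $t_0\notin\{0,1\}$. For $s\neq t$, define
$$\alpha(s,t)=m\,\frac{t-t_0}{t-s},\qquad \beta(s,t)=m\,\frac{t_0-s}{t-s}.$$
Then $\alpha+\beta=m$ and $\alpha s+\beta t=mt_0$. Also $\alpha(0,1)=a$ and $\beta(0,1)=b$.

By continuity, there are $\tau\in(0,\frac12)$ and nonempty open $U,V\sub X$ such that whenever $|s|\leq\tau$, $|t-1|\leq\tau$, $x\in U$ and $y\in V$, we have
$$s,t\neq t_0,\qquad \alpha(s,t)\in I,\qquad\beta(s,t)\in J,$$
$$(1-s)x+sy\in\pr(C),\qquad(1-t)x+ty\in\pr(D).$$
Given $x\in U$ and $y\in V$, write $\ell(t)=(1-t)x+ty$ and let
\begin{align*}
K&=\{(s,u): |s|\leq\tau \text{ and } (\ell(s),u)\in C\},\\
L&=\{(t,v): |t-1|\leq\tau \text{ and } (\ell(t),v)\in D\}.
\end{align*}
These are disjoint compact subsets of $\R^2$. Each projects onto an interval, so each has Hausdorff dimension at least $1$.

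\smallskip
\noindent\emph{Case 1: for some $x\in U$ and $y\in V$, the set $K\cup L$ is not contained in a line.}

For $p=(s,u)\in K$ and $q=(t,v)\in L$, let $\sigma(p,q)$ be the slope of the line through $p$ and $q$. The height of this line at $t_0$ is
$$h(p,q)=u+(t_0-s)\sigma(p,q)=v+(t_0-t)\sigma(p,q),$$
and $IC+JD$ contains the point
$$\alpha(s,t)\,(\ell(s),u)+\beta(s,t)\,(\ell(t),v)=\big(m\ell(t_0),\,mh(p,q)\big).$$
To obtain (1), it suffices to show that the compact set $h(K\times L)$ has dimension at least $\frac12$.

If $K$ is not contained in a line, Orponen's theorem gives $p\in K$ such that $\sigma(\{p\}\times L)$ has dimension at least $\frac12$. The same is then true of $h(\{p\}\times L)$, because $s\neq t_0$. If $L$ is not contained in a line, we argue symmetrically. In the remaining case $K$ and $L$ lie on two different lines. Choose $p\in K$ off the line containing $L$. Then $q\mapsto\sigma(p,q)$ is locally bi-Lipschitz on $L$, so $h(\{p\}\times L)$ has dimension $1$.

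\smallskip
\noindent\emph{Case 2: for all $x\in U$ and $y\in V$, the set $K\cup L$ is contained in a line.}

These lines are not vertical. Write $F(z)$ for the unique $u$ with $(z,u)\in C$, when there is exactly one, and define $F'$ from $D$ in the same way. For all $x\in U$ and $y\in V$,
$$F\big((1-\tau)x+\tau y\big)=(1-\tau)F(x)+\tau F'(y),$$
with all three values defined. Fix $x_0\in U$ and $y_0\in V$, and let $\rho=(1-\tau)/\tau$. Choose a balanced open neighborhood $W$ of $0$ with $x_0+W+W\sub U$ and $y_0+\rho W\sub V$. If $x\in x_0+W$ and $w\in W$, then the pairs $(x+w,y_0)$ and $(x,y_0+\rho w)$ give the same left-hand side above. Hence
$$(1-\tau)\big(F(x+w)-F(x)\big)=\tau\big(F'(y_0+\rho w)-F'(y_0)\big),$$
which does not depend on $x$.

It follows that $g(w)=F(x_0+w)-F(x_0)$ satisfies $g(w+w')=g(w)+g(w')$ for $w,w'\in W$. So $g\rest W$ extends to an additive function on $X$, whose value at $x$ is $2^ng(2^{-n}x)$ for all large $n$. This function is bounded on $W$, hence continuous, hence linear. Thus (2) holds with $O=x_0+W$.
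\end{proof}

The next lemma is the main one. Its step from positive dimension to an interval, by way of the theorems of Marstrand and Steinhaus, follows Edgar and Miller \cite{EdM}.

\begin{lemma}\label{lem:main}
Let $\langle w_n:n\in\w\rangle$ converge to $0$ in $X$. For $1\leq i\leq13$, let $P_i$ be a Polish space and $\gamma_i:P_i\to X\times\R$ a continuous map such that $\pr\circ\gamma_i$ is category-preserving. Let $P=\prod_{i=1}^{13}P_i$, and define $\Phi_n:P\times\R^{14}\to X\times\R$ by
$$\Phi_n(p,a)=a_0(w_n,1)+\sum_{i=1}^{13}a_i\gamma_i(p_i).$$
Then every nonempty open subset of $P$ contains a nonempty open set $U$ such that, for some $n$, the restriction of $\Phi_n$ to $U\times\R^{14}$ is category-preserving.
\end{lemma}

\begin{proof}
Call a nonempty open subset of $P_i$ \emph{flat} if $\gamma_i$ maps it into the graph of a continuous affine function. Inside the given open set, choose a nonempty open box $U=\prod_iU_i$ such that, for each $i$, the second coordinate of $\gamma_i$ is bounded on $U_i$, and $U_i$ either is flat or has no flat subset.

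Suppose some $U_j$ is flat. Fix such a $j$, with $\gamma_j(U_j)\sub\Graph(g+c)$ for a continuous linear $g$ and a constant $c$, and choose $n$ with $g(w_n)\neq1$. If no $U_j$ is flat, let $n=0$.

Let $U_i'\sub U_i$ be nonempty open sets, let $I_0,\dots,I_{13}$ be nonempty open intervals, and let $N$ be the closure of $\Phi_n(\prod_iU_i'\times\prod_iI_i)$. We must show that $N$ has nonempty interior. We may assume no $I_i$ contains $0$. Let $C_i$ be the closure of $\gamma_i(U_i')$. Then $\pr(C_i)$ is closed and somewhere dense, so $C_i$ is a sheet. Moreover,
$$N\supseteq I_0(w_n,1)+I_1C_1+\dots+I_{13}C_{13}.$$

If $U_j$ is flat, then $C_j$ contains the graph of $g+c$ over some nonempty open set $O$. Fix $a_j\in I_j$. Because $g(w_n)\neq1$, the map
$$(x,t)\mapsto a_j(x,g(x))+t(w_n,1)$$
is a homeomorphism of $X\times\R$. Since $N$ contains a translate of the image of $O\times I_0$, it has nonempty interior.

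Now suppose no $U_j$ is flat. Then alternative (2) of Lemma~\ref{lem:two} fails for each $C_i$, since otherwise $U_i'\cap(\pr\circ\gamma_i)^{-1}(O)$ would be flat. Choose an open interval $\Lambda\ni1$ and nonempty open intervals $I_i'$ with $\Lambda I_i'\sub I_i$. For $1\leq k\leq6$, Lemma~\ref{lem:two} gives $z_k\in X$ and a compact $A_k\sub\R$ with $\hdim A_k\geq\frac12$ and
$$\{z_k\}\times A_k\sub I'_{2k-1}C_{2k-1}+I'_{2k}C_{2k}.$$
Both $A_1\times A_2\times A_3$ and $A_4\times A_5\times A_6$ have dimension greater than $1$. By the projection theorem, there are $t_1,\dots,t_6\in\Lambda$ such that $t_1A_1+t_2A_2+t_3A_3$ and $t_4A_4+t_5A_5+t_6A_6$ have positive measure. By Steinhaus's theorem, $\sum_kt_kA_k$ has nonempty interior. Fixing $a_0\in I_0$ and $a_{13}\in I_{13}$, we obtain $z\in X$, $u\in\R$ and $\varepsilon>0$ with
$$N\supseteq\big(\{z\}\times[u-\varepsilon,u+\varepsilon]\big)+a_{13}C_{13}.$$

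Finally, cut the sheet $a_{13}C_{13}$ into finitely many closed pieces, each contained in a slab $X\times[t,t+\varepsilon]$. Their projections are closed, so one of them contains a nonempty open set $O$. For the corresponding $t$, the set $N$ contains $(z+O)\times[u+t,u+t+\varepsilon]$.
\end{proof}

\begin{theorem}\label{thm:special}
Let $f$ be a discontinuous linear functional on a separable $F$-space $X$. If $f\rest Y$ is continuous for some non-meager $Y\sub X$, then $\ker f$ is non-meager.
\end{theorem}

\begin{proof}
Discarding a nowhere dense set, we may assume $Y$ is a dense subset of an open set $O$. By Kuratowski's extension theorem \cite[Theorem 3.8]{Kechris}, $f\rest Y$ extends to a continuous function $F$ on a $G_\delta$ set $P_0$ with $Y\sub P_0\sub O$. The inclusion $P_0\to X$ is category-preserving, and $Y$ is non-meager in $P_0$.

Since $f$ is discontinuous, there are $w_n\to0$ with $f(w_n)=1$. Apply Lemma~\ref{lem:main} with $P_i=P_0$ and $\gamma_i(x)=(x,F(x))$ for every $i$. Countably many of the sets $U$ given by the lemma have dense union. By the Kuratowski--Ulam Theorem, $Y^{13}\times\R^{14}$ is non-meager, so it has non-meager intersection with one of the sets $U\times\R^{14}$. The image of this intersection under the corresponding $\Phi_n$ is a non-meager subset of $\Graph(f)$. Now apply Observation~\ref{obs:graph}.
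\end{proof}

\section{Generalization to all subspaces of small codimension}\label{sec:cohen}

We now show that after adding Cohen reals, the maps needed for Lemma~\ref{lem:main} exist for every discontinuous functional. First we reduce to separable spaces, which requires no forcing.

\begin{lemma}\label{lem:separable}
Suppose $H$ is a non-Baire subspace of an $F$-space. Then some separable $F$-space has a dense meager subspace whose codimension is at most that of $H$.
\end{lemma}

\begin{proof}
Let $X$ be the closure of $H$, with a compatible metric, and cover $H$ by closed nowhere dense sets $N_k\sub X$, $k\in\w$. Closing off in $\w$ steps, find a countable $\Q$-linear subspace $D$ of $X$ such that every point of $D$ lies in the closure of $D\cap H$ and in the closure of each $D\setminus N_k$. Let $X_0$ be the closure of $D$. Then $H\cap X_0$ is dense in $X_0$, each $N_k\cap X_0$ is nowhere dense in $X_0$, and $X_0/(H\cap X_0)$ embeds linearly in $X/H$.
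\end{proof}

Let $V$ be any model of \zfc, let $\kappa\geq\aleph_2$ be a cardinal, and let $G:\kappa\to2$ be generic over $V$ for the poset of finite partial functions $\kappa\to2$. We work in $V[G]$. For $R\sub\kappa$ with $R\in V$, write $V_R=V[G\rest R]$.

Polish spaces, their closed subsets, and continuous maps between them are coded by reals, and as usual we identify them with their reinterpretations in larger models. A point of a Polish space coded in a model $W$ is \emph{generic over $W$} if it avoids every closed nowhere dense set coded in $W$. We need the following standard facts about Cohen forcing (see \cite{BJ,Jech}).
\begin{itemize}
\item[$\circ$] Cardinals are preserved, and each infinite subset of $\kappa$ is contained in a set in $V$ of the same size. Each real belongs to $V_A$ for some countable $A$.
\item[$\circ$] If $\kappa\setminus R$ is infinite, then every nonempty Polish space coded in $V_R$ has a point generic over $V_R$.
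\item[$\circ$] If $B\in V$ is a countable subset of $\kappa\setminus R$, then $G\rest B$ is a generic point of $2^B$ over $V_R$. Each point in $V_{R\cup B}$ of a Polish space coded in $V_R$ has the form $\gamma(G\rest B)$, where $\gamma$ is a continuous map on a dense $G_\delta$ subset of $2^B$, coded in $V_R$.
\item[$\circ$] If $p$ is generic over $W$ and $a$ is generic over $W[p]$, then $(p,a)$ is generic over $W$. Category-preserving maps of $W$ send generic points to generic points.
\end{itemize}

Fix a separable $F$-space $X$ in $V[G]$, and a code for $X$ and its operations. Call a subset $S$ of $X$, or of $X\times\R$, \emph{large} if it contains a point generic over $V_R$ whenever $|R|\leq\aleph_1$ and $V_R$ contains this code. Note that it suffices to check this for all such $R$ containing a given countable set. Large sets are non-meager, since any sequence of closed nowhere dense sets is coded in some $V_R$ with $R$ countable.

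\begin{lemma}\label{lem:cover}
If $X$ is the union of fewer than $\kappa$ sets, then one of them is large.
\end{lemma}

\begin{proof}
Otherwise, choose for each of these sets an $R$ witnessing that it is not large. Since $\kappa\geq\aleph_2$, all these witnesses are contained in a single $R^*\in V$ of size $<\!\kappa$. A point of $X$ generic over $V_{R^*}$ belongs to none of the sets.
\end{proof}

\begin{lemma}\label{lem:step}
If $E$ is a large subspace of $X$ and $f$ is a discontinuous linear functional on $E$, then $\ker f$ is large.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:graph}, it suffices to show that $\Graph(f)$ is large. Choose $w_n\in E$ with $w_n\to0$ and $f(w_n)=1$. Let $|R_0|\leq\aleph_1$, where $V_{R_0}$ contains the code for $X$ and the sequence $\langle w_n:n\in\w\rangle$. We find a point of $\Graph(f)$ generic over $V_{R_0}$.

By recursion on $\alpha<\w_2$, choose subsets $R_\alpha,A_\alpha\in V$ of $\kappa$ and $x_\alpha\in E$ such that
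\begin{itemize}
\item[$\circ$] $|R_\alpha|\leq\aleph_1$, and $R_\alpha\supseteq R_\eta\cup A_\eta$ for all $\eta<\alpha$;
\item[$\circ$] $x_\alpha$ is generic over $V_{R_\alpha}$;
\item[$\circ$] $A_\alpha$ is countable and $(x_\alpha,f(x_\alpha))\in V_{A_\alpha}$.
\end{itemize}
If $\alpha$ has cofinality $\w_1$, then the countable set $A_\alpha\cap\bigcup_{\eta<\alpha}A_\eta$ is contained in $R_\beta$ for some $\beta<\alpha$. By Fodor's Lemma, one $\beta$ works for stationarily many $\alpha$. Pick $\alpha_1<\dots<\alpha_{13}$ among these, and let
$$W=V_{R_\beta},\qquad B_i=A_{\alpha_i}\setminus R_\beta,\qquad p_i=G\rest B_i.$$
The sets $B_i$ are pairwise disjoint, so $p=(p_1,\dots,p_{13})$ is generic over $W$. For each $i$ there is a continuous map $\gamma_i$ into $X\times\R$, defined on a dense $G_\delta$ set $P_i'\sub2^{B_i}$ and coded in $W$, with
$$\gamma_i(p_i)=(x_{\alpha_i},f(x_{\alpha_i})).$$

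In $W$, let $O_i$ be the union of the basic open subsets of $P_i'$ whose image under $\pr\circ\gamma_i$ is nowhere dense. We have $p_i\notin O_i$, because $x_{\alpha_i}$ is generic over $W$. Nor is $p_i$ in the boundary of $O_i$, which is nowhere dense. So $p_i$ belongs to $P_i=P_i'\setminus\overline{O_i}$, and $\pr\circ\gamma_i$ is category-preserving on $P_i$.

Apply Lemma~\ref{lem:main} in $W$ to the maps $\gamma_i\rest P_i$. The basic open sets $U$ satisfying its conclusion have dense union, so $p$ belongs to one of them. Fix $n$ such that $\Phi_n$ is category-preserving on $U\times\R^{14}$, and choose $a\in\R^{14}$ generic over $W[p]=V_{R_\beta\cup B_1\cup\dots\cup B_{13}}$. Then $\Phi_n(p,a)$ is generic over $W$, and hence over $V_{R_0}$. It is a linear combination of $(w_n,1)$ and the points $(x_{\alpha_i},f(x_{\alpha_i}))$, so it lies in $\Graph(f)$.
\end{proof}

\begin{theorem}\label{thm:cohen}
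After adding $\kappa\geq\aleph_2$ Cohen reals to any model of \zfc, every subspace of codimension $<\!\kappa$ in an $F$-space is Baire.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:separable}, it suffices to show that a dense subspace $H$ of codimension $<\!\kappa$ in a separable $F$-space $X$ is non-meager. Fix $B\sub X$ with $|B|<\kappa$ and $X=H+\Span(B)$. By Lemma~\ref{lem:cover}, $H+\Span(s)$ is large for some finite $s\sub B$. Take a minimal such $s$.

If $v\in s$, then $H+\Span(s\setminus\{v\})$ is not large. So it is a proper subspace of $H+\Span(s)$, and in fact a dense hyperplane. But then it is the kernel of a discontinuous functional, contrary to Lemma~\ref{lem:step}. Hence $s$ is empty and $H$ is large.
\end{proof}

\begin{corollary}\label{cor:independent}
It is consistent, with $\cc=\aleph_2$ or with arbitrarily large values of $\cc$, that every subspace of codimension $<\!\cc$ in an $F$-space is Baire. If \zfc{} is consistent, then the Wilansky--Klee conjecture is independent of it.
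\end{corollary}

\begin{proof}
If $\kappa^{\aleph_0}=\kappa$ in $V$, then $\cc=\kappa$ in $V[G]$, so the first assertion follows from Theorem~\ref{thm:cohen}. The conjecture fails under Martin's Axiom by \cite{AdR}.
\end{proof}

There is a second model for the case of hyperplanes. Shelah \cite{Shelah} proved it consistent that every function $\R\to\R$ has a continuous restriction to some non-meager set. The same then holds for real functions on any nonempty perfect Polish space, since such a space has a dense $G_\delta$ subset homeomorphic to $\R\setminus\Q$. By Theorem~\ref{thm:special} and Lemma~\ref{lem:separable}, the Wilansky--Klee conjecture is true in Shelah's model.

\section{How much does completeness matter?}\label{sec:zfc}

In this section we work in \zfc{} and prove the second main theorem. Let $\lambda=\cc^+$ and $X=\ell^2(\lambda)$. We construct a non-meager subspace of $X$ carrying a discontinuous linear functional with meager graph.

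Let $\langle\cdot,\cdot\rangle:\lambda\times\lambda\to\lambda$ be G\"odel's pairing function, a bijection with $\langle\alpha,\beta\rangle\geq\alpha$. For each $\gamma<\lambda$, fix an injection $e_\gamma:\gamma\to\cc$. Call a countable set $M\sub\lambda$ a \emph{hull} if
\begin{itemize}
\item[$\circ$] $0,\cc\in M$, and $\alpha+1\in M$ whenever $\alpha\in M$;
\item[$\circ$] $\langle\alpha,\beta\rangle\in M$ if and only if $\alpha,\beta\in M$;
\item[$\circ$] for $\beta<\gamma\in M$, we have $\beta\in M$ if and only if $e_\gamma(\beta)\in M$.
\end{itemize}
Thus a hull is a countable set containing $0$ and $\cc$ and closed under a certain finite list of partial operations. A \emph{tail} of $M$ is a nonempty final segment of $M$.

\begin{observation}\label{obs:hulls}
Let $M$ and $N$ be hulls.
\begin{enumerate}
\item If $N$ contains a tail of $M$, then $M\sub N$.
\item If $M\cap\cc=N\cap\cc$ and $\gamma\in M\cap N$, then $M\cap\gamma=N\cap\gamma$.
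\item If $N$ is a union of finitely many hulls, then it equals one of them.
\end{enumerate}
\end{observation}

\begin{proof}
For (1), if $\alpha$ is in the tail and $\beta\in M$, then $\langle\alpha,\beta\rangle$ is in the tail, so $\beta\in N$. For (2), both sets equal $e_\gamma^{-1}(M\cap\cc)$. For (3), suppose $N=\bigcup_iM_i$ and $\beta_i\in N\setminus M_i$ for each $i$. By iterated pairing, one element of $N$ codes all the $\beta_i$, and this element lies in no $M_i$.
\end{proof}

For each $d\geq1$, fix a dense $G_\delta$ set $L_d\sub\R^d$ of Hausdorff dimension $0$. For example, enumerate $\Q^d$ as $\{q_n:n\in\w\}$ and take the points at distance $<\!2^{-n}$ from $q_n$ for infinitely many $n$. Given a countable subfield $Q$ of $\R$, let $\Bad(Q)$ be the set of all ratios $\varphi(u)/\psi(u)$, where $d\geq1$, $u\in L_d$, and $\varphi,\psi$ are linear forms on $\R^d$ with coefficients in $Q$ and $\psi(u)\neq0$. This is a countable union of locally Lipschitz images of sets of dimension $0$. Hence $\Bad(Q)$ is Lebesgue null.

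Let $\G$ be the set of $z\in X$ whose support is a hull, and let
$$\Omega=\{(z,s)\in\G\times\R:(z\rest F,s)\in L_{|F|+1}\text{ for every finite }F\sub\supp z\},$$
where the coordinates in $F$ are listed in increasing order.

\begin{lemma}\label{lem:comeager}
$\G$ is co-meager in $X$, and $\Omega$ is co-meager in $X\times\R$.
\end{lemma}

\begin{proof}
For $k\geq1$, let $F_k(z)=\{\beta:|z(\beta)|>1/k\}$. The set of $z$ having no coordinate of modulus $1/k$ is open and dense, and on it the finite set $F_k(z)$ is locally constant. Require in addition that $\supp z$ contain $0$, $\cc$, and all values of the hull operations at arguments from $F_k(z)$. Locally this asks finitely many coordinates to be nonzero, so it defines an open dense set $D_k$. Clearly $\bigcap_kD_k\sub\G$.

Write $L_d$ as the intersection of a decreasing sequence of open dense sets $L_{d,k}$. For the same reason, the set of $(z,s)\in D_k\times\R$ with $(z\rest F,s)\in L_{|F|+1,k}$ for all $F\sub F_k(z)$ is open and dense. The intersection of these sets is contained in $\Omega$.
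\end{proof}

Let $S=\{\delta<\lambda:\mathrm{cf}(\delta)=\w\}$. For $x\in\G$, write $M_x=\supp x$ and $\delta_x=\sup M_x$, and note $\delta_x\in S$. The \emph{pattern} of $x$ consists of the set $M_x\cap\cc$ and the sequence of nonzero values of $x$, indexed in order by the order type of $M_x$. There are only $\cc$ patterns. Since $S$ splits into $\cc$ disjoint stationary sets, we may assign to each $\delta\in S$ a pattern $p_\delta$ and a real number $r_\delta$ so that every pair $(p,r)$ is assigned stationarily often.

For $x\in\G$, the set $M_x$ has countably many limit points, all of them in $S$. Let $Q_x$ be the countable field generated by
\begin{itemize}
\item[$\circ$] the values of $x$, and
\item[$\circ$] $r_\delta$ and the values listed in $p_\delta$, for each limit point $\delta<\delta_x$ of $M_x$.
\end{itemize}
Define
$$Y=\{x\in\G: x\text{ has pattern }p_{\delta_x}\text{ and }r_{\delta_x}\notin\Bad(Q_x)\}.$$
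Roughly, $x\in Y$ if $\delta_x$ predicts the pattern of $x$, and also supplies a number that is random with respect to all the predictions made earlier along $M_x$.

\begin{lemma}\label{lem:nonmeager}
$Y$ is non-meager in $X$.
\end{lemma}

\begin{proof}
Let $O_n$, $n\in\w$, be open dense subsets of $X$. We show that $Y$ meets $\bigcap_nO_n$. By Lemma~\ref{lem:comeager}, we may assume $\bigcap_nO_n\sub\G$.

Each finitely supported rational vector is a limit of finitely supported vectors in $O_n$. Closing off under a choice of such approximations, we get a club of $\delta<\lambda$ for which every $O_n\cap\ell^2(\delta)$ is dense in $\ell^2(\delta)$. If also $\delta\in S$, the vectors with support cofinal in $\delta$ are co-meager in $\ell^2(\delta)$. So for each such $\delta$ we may choose $x^\delta\in\bigcap_nO_n$ with $\sup\supp x^\delta=\delta$. Next choose an increasing sequence $\gamma^\delta\in\lambda^\w$ of members of $\supp x^\delta$, cofinal in $\delta$ and with $\gamma^\delta_0\geq\cc$, such that
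\begin{equation}\tag{$*$}
\text{if }z\rest\gamma^\delta_n=x^\delta\rest\gamma^\delta_n\text{ and }\|z\|=\|x^\delta\|,\text{ then }z\in O_n.
\end{equation}
This is possible because such a $z$ satisfies $\|z-x^\delta\|\leq2\|x^\delta\rest[\gamma_n^\delta,\lambda)\|$.

There are only $\cc$ possibilities for the pattern of $x^\delta$, the field $Q_{x^\delta}$, and the sequence of order types of the sets $\gamma_n^\delta\cap\supp x^\delta$. So on some stationary set $S'$ these take constant values $p$, $Q$, and $\langle\theta_n:n\in\w\rangle$. Fix $r\notin\Bad(Q)$.

The next step is the argument of Fleissner and Kunen. Call a finite sequence \emph{popular} if it is an initial segment of $\gamma^\delta$ for stationarily many $\delta\in S'$. The empty sequence is popular. By Fodor's Lemma, for each popular $\sigma$ and each $\beta<\lambda$, there is a popular proper extension of $\sigma$ whose last term exceeds $\beta$. The ordinals closed under a fixed choice of these extensions form a club. Choose $\delta\in S$ in this club with $(p_\delta,r_\delta)=(p,r)$. Since $\delta$ has cofinality $\w$, there is an increasing sequence $\langle\gamma_n:n\in\w\rangle$, cofinal in $\delta$, whose finite initial segments are all popular.

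For each $n$, pick $\delta(n)\in S'$ such that $\gamma^{\delta(n)}$ begins with $\gamma_0,\dots,\gamma_n$. The vectors $x^{\delta(m)}$ with $m\geq n$ have the same pattern, and their supports contain $\gamma_n$. By Observation~\ref{obs:hulls}(2), they agree below $\gamma_n$. Let $x$ agree with $x^{\delta(n)}$ below $\gamma_n$ for every $n$, and vanish from $\delta$ on.

The support of $x$ is cofinal in $\delta$ and has order type $\sup_n\theta_n$, so the nonzero values of $x$ form exactly the sequence listed in $p$. Thus $\|x\|=\|x^{\delta(n)}\|$ for every $n$, and $(*)$ gives $x\in\bigcap_nO_n\sub\G$. Since $\gamma_0\geq\cc$, the pattern of $x$ is $p=p_\delta$. A limit point of $M_x$ below $\delta$ lies below some $\gamma_n$, and is then a limit point of $\supp x^{\delta(n)}$ below $\delta(n)$. Hence $Q_x\sub Q$, and $r_\delta=r\notin\Bad(Q_x)$. This shows $x\in Y$.
\end{proof}

For $n\in\w$, let $b_n\in X$ be the unit vector at coordinate $n$.

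\begin{lemma}\label{lem:top}
The set $Y\cup\{b_n:n\in\w\}$ is linearly independent. If $z\in\G$ is in its span, then some $x\in Y$ occurs in the expansion of $z$ and has the following property: for every other $y\in Y$ that occurs, $\delta_y$ is a limit point of $M_x$ below $\delta_x$.
\end{lemma}

\begin{proof}
Suppose $x,y\in Y$ and $\delta_x=\delta_y$, so that $x$ and $y$ have the same pattern. If $M_x\cap M_y$ is cofinal in $\delta_x$, then $M_x=M_y$ by Observation~\ref{obs:hulls}(2), and so $x=y$. Consequently:
\begin{equation}\tag{$**$}
\text{if }x\neq y\text{ are in }Y\text{ and }\delta_y\leq\delta_x,\text{ then a tail of }M_x\text{ misses }M_y\cup\w.
\end{equation}

Let $z=\sum_{i=1}^ka_ix_i+b$, where the $x_i\in Y$ are distinct, the $a_i$ are nonzero, $b\in\Span\{b_n:n\in\w\}$, and $\delta_{x_1}\geq\dots\geq\delta_{x_k}$. If $k\geq1$, then by $(**)$, $z$ agrees with $a_1x_1$ on a tail of $M_{x_1}$, so $z\neq0$. This proves linear independence.

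Now suppose $z\in\G$. Then $k\geq1$, because hulls are infinite. We show by induction on $i$ that $M_{x_i}\sub M_z$. By $(**)$, some tail of $M_{x_i}$ misses $\w$ and every $M_{x_j}$ with $j>i$. Let $\beta$ be in this tail. If $\beta\in M_{x_j}$ for some $j<i$, then $\beta\in M_z$ by the inductive hypothesis. Otherwise $z(\beta)=a_ix_i(\beta)\neq0$. So $M_z$ contains the tail, and Observation~\ref{obs:hulls}(1) gives $M_{x_i}\sub M_z$.

Every hull contains $\w$, so $M_z=\bigcup_iM_{x_i}$. By Observation~\ref{obs:hulls}(3), $M_z=M_x$ for some $x$ among the $x_i$. Any other $y$ among them has $M_y\sub M_x$, so $\delta_y$ is a limit point of $M_x$. Finally, $\delta_y\neq\delta_x$ by $(**)$.
\end{proof}

\begin{theorem}\label{thm:zfc}
There is a Baire inner product space with a dense hyperplane that is meager in itself.
\end{theorem}

\begin{proof}
Let $E=\Span(Y\cup\{b_n:n\in\w\})$. By Lemma~\ref{lem:nonmeager}, $E$ is non-meager in $X$, and therefore dense. If $N\sub X\times\R$ is closed and nowhere dense, then the set of $z$ for which the section of $N$ over $z$ contains a rational interval is meager in $X$. It follows that $E\times\R$ is non-meager in the Hilbert space $X\times\R$. Thus $E\times\R$ is Baire.

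Define a linear functional $f$ on $E$ by setting $f(x)=r_{\delta_x}$ for $x\in Y$ and $f(b_n)=n$ for $n\in\w$. It is discontinuous, so $\Graph(f)$ is a dense hyperplane of $E\times\R$. By Lemma~\ref{lem:comeager}, it remains only to show that $\Graph(f)$ misses $\Omega$.

Suppose $(z,f(z))\in\Omega$, and let $x$ be as in Lemma~\ref{lem:top}. Write
$$z=a_0x+a_1y_1+\dots+a_my_m,$$
where $a_0\neq0$ and the $y_j$ are the other basis vectors occurring in $z$. By Lemma~\ref{lem:top} and the definition of $Q_x$, this field contains all values of $x,y_1,\dots,y_m$, as well as the numbers $f(y_1),\dots,f(y_m)$.

As shown in the proof of Lemma~\ref{lem:top}, the vectors $x,y_1,\dots,y_m$ are supported in $M_z$. Choose a finite $F\sub M_z$ on which their restrictions are linearly independent. The matrix of these restrictions has a left inverse over $Q_x$. So there are linear forms $\varphi_0,\dots,\varphi_m$ with coefficients in $Q_x$ such that $a_j=\varphi_j(z\rest F)$. Then
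$$r_{\delta_x}=f(x)=\frac{f(z)-\sum_{j=1}^mf(y_j)\,\varphi_j(z\rest F)}{\varphi_0(z\rest F)}.$$
Since $(z\rest F,f(z))\in L_{|F|+1}$, this puts $r_{\delta_x}$ in $\Bad(Q_x)$, contradicting $x\in Y$.
\end{proof}

Two questions remain. The space just constructed has density character $\cc^+$, and the proof depends on having that much room.

\begin{question}
Does \zfc{} prove that some separable Baire normed space has a non-Baire hyperplane?
\end{question}

The proof of Lemma~\ref{lem:step} uses the product structure of Cohen forcing, and not only the values of cardinal characteristics in the extension. Let $\mathcal M$ denote the ideal of meager subsets of $\R$.

\begin{question}
Does $\mathrm{non}(\mathcal M)<\mathrm{cov}(\mathcal M)$ imply the Wilansky--Klee conjecture?
\end{question}

\end{document}
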